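\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}{Theorem~\ref}
\newcommand{\propref}{Proposition~\ref}
\newcommand{\lemref}{Lemma~\ref}
\newcommand{\corref}{Corollary~\ref}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\CH}{{\rm CH}}
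\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sw}{{\rm Sw}}
\newcommand{\Art}{{\rm Art}}
\newcommand{\ov}{\overline}

\begin{document}
\title{A Chevalley--Warning theorem for 0-cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a non-zero effective divisor on a smooth projective variety $X$
over $\F_q$. We show that the sum of a finite order character of $\CH_0(X,D)$
over the rational points of $X \setminus D$ is divisible by $q$ if $D$ is nef
and $-(K_X+D)$ is ample, or if $X \setminus D$ is affine and $K_X+D$ is not
pseudo-effective. For more ramified characters we obtain divisibility by a
fractional power of $q$, with an exponent which is sharp for projective
space. The singularities of $D$ and the order of the character are arbitrary.
The proofs rest on a bend-and-break theorem with modulus, which also shows
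that all 0-cycles on the abelian covers of conductor at most $D$ are torsion.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:Intro}
Let $X$ be a smooth, projective and geometrically connected variety of
dimension $n$ over a perfect field $k$ of characteristic $p>0$. Let $D$ be an
effective divisor on $X$ and put $U = X \setminus D$. When $k = \F_q$, Kerz and
Saito \cite{KeS} showed that the Chow group of 0-cycles with modulus
$\CH_0(X,D)$ is the ray class group of the pair: its characters of finite order
describe the abelian covers of $U$ of conductor at most $D$. Krishna
\cite{Kr} related this group to relative $K$-theory for surfaces, and proved
vanishing theorems for its analogue on affine schemes.

For $D=0$, one of the main uses of 0-cycles is to turn the negativity of $K_X$
into arithmetic. A Fano variety is rationally chain connected, and Esnault
\cite{Es} deduced from this that $|X(\F_q)| \equiv 1 \bmod q$. In the presence
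of a modulus, the number of points is replaced by the sums
\[
S(\chi) = \sum_{x \in U(\F_q)} \chi([x]),
\]
where $\chi$ is a finite order character of $\CH_0(X,D)$. They include the
additive, multiplicative and Witt vector exponential sums. This suggests the
following.

\begin{ques}\label{ques:main}
Does the negativity of $K_X+D$ force $q$ to divide $S(\chi)$ for every finite
order character $\chi$ of $\CH_0(X,D)$, and is this accounted for by rational
curves?
\end{ques}

\subsection{Main results}\label{sect:MR}
We assume from now on that $D \neq 0$, and we write $\Delta = D_{\rm red}$.

\begin{defn}\label{defn:pos}
A variety $Y$ is {\sl convex} if it has a projective compactification $\ov{Y}$
such that $\ov{Y} \setminus Y$ is the support of an effective nef Cartier
divisor. A $\Q$-divisor $L$ on $X$ is {\sl positive for $U$} if one of the
following holds.
\begin{enumerate}
\item[(a)] $U$ is affine and $-L$ is not pseudo-effective.
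\item[(b)] $U$ is convex and $L$ is ample.
\end{enumerate}
\end{defn}

Affine varieties are convex, and $U$ is convex if $D$ is nef. Convexity is thus
automatic when $X$ has Picard number one or is homogeneous. We write
$\sL_\chi$ for the rank one $\ov{\Q}_\ell$-sheaf on $U$ attached to $\chi$,
where $\ell \neq p$. Our first result answers Question~\ref{ques:main} for
convex $U$.

\begin{thm}\label{thm:CW}
Let $k = \F_q$ and assume that $-(K_X+D)$ is positive for $U$. Let $\chi$ be a
finite order character of $\CH_0(X,D)$. Then every eigenvalue of the geometric
Frobenius on $H^*_c(U_{\ov{k}}, \sL_\chi)$ is $q$ times an algebraic integer.
In particular, $S(\chi) \equiv 0 \bmod q$.
\end{thm}

When $\chi$ is too ramified for this to apply, a fractional power of $q$
survives. The bound on the Swan conductor in the next statement is meant on
curves (see \S~\ref{sect:char}). For a character of $\CH_0(X,D)$, one can
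always take $S = D$.

\begin{thm}\label{thm:frac}
Let $k = \F_q$ and let $\chi \in H^1(U, \Q/\Z)$ have Swan conductor bounded by
an effective $\Q$-divisor $S$ supported on $\Delta$. Let $\alpha \in [0,1]$ be
a rational number such that $-(K_X + \Delta + \alpha S)$ is positive for $U$.
Then every Frobenius eigenvalue $\lambda$ on $H^*_c(U_{\ov{k}}, \sL_\chi)$
satisfies $v(\lambda) \ge \alpha$ for every valuation $v$ of $\ov{\Q}$ with
$v(q) = 1$.
\end{thm}

We do not assume in either theorem that $\Delta$ has normal crossings, that
$\chi$ is non-degenerate, that anything lifts to characteristic zero, or that
$X$ satisfies Kodaira vanishing.

\subsection{Exponential sums and points on Fano varieties}\label{sect:Fano}
Here are two explicit consequences.

\begin{cor}\label{cor:AS}
Let $k=\F_q$ and let $H$ be an effective ample divisor on $X$ with
$-K_X \equiv \iota H$ for some $\iota > 1$. Put $U = X \setminus H$. Let
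$w = (w_0, \ldots , w_{a-1})$ be a Witt vector with
$w_i \in H^0(X, \sO(d_iH))$, and let $d>0$ satisfy $d \ge p^{a-1-i}d_i$ for
all $i$. Then for every additive character $\Psi$ of $W_a(\F_q)$,
\[
v\Big(\sum_{x \in U(\F_q)} \Psi(w(x))\Big) \ \ge \
\min\Big(1, \frac{\iota -1}{d}\Big).
\]
\end{cor}

For $X = \P^n$ and $d \ge n$, the exponent is $n/d$. By Stickelberger's
theorem it is attained by $x_1^d + \cdots + x_n^d$ when $d \ge 2$ and
$p \equiv 1 \bmod d$. On affine spaces and tori, estimates of this kind were
obtained through Dwork's theory by Adolphson and Sperber \cite{AS} and, for
Witt vectors, by Liu and Wei \cite{LW}. Kramer-Miller \cite{KrM} treated
abelian characters on curves. In their settings, those methods give more than
the first power of $q$ or the first slope.

\begin{cor}\label{cor:CW}
Let $k=\F_q$ and let $D_1, \ldots , D_m$ be non-zero effective nef divisors on
$X$ such that $-(K_X + \sum_i D_i)$ is ample. Then
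$|(D_1 \cap \cdots \cap D_m)(\F_q)| \equiv 1 \bmod q$.
\end{cor}

For $X = \P^n$ this is the theorem of Chevalley and Warning, as strengthened by
Ax \cite{Ax}. For very ample $D_i$ it is due to Fakhruddin and Rajan
\cite{FR}. For the trivial character, the affine case of the congruence in
\thmref{thm:CW} can also be deduced from \cite{BBE} and Artin vanishing, and
Nakamura and Tanaka \cite{NT} proved related congruences in dimension three
using the minimal model program.

\subsection{Bend-and-break with modulus}\label{sect:BBM}
We now state the geometric theorem behind these results. Over an algebraically
closed field, a {\sl tail} is a curve $\Gamma$ obtained by deleting one smooth
point from a connected projective nodal curve of arithmetic genus zero. A
{\sl tail in $Y$} is a proper morphism $\Gamma \to Y$. If $Y$ is affine, the
image of a tail in $Y$ is the image of a non-constant morphism $\A^1 \to Y$.

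\begin{thm}\label{thm:BB}
Let $k$ be algebraically closed and assume that $-(K_X+D)$ is positive for $U$.
Let $\chi \in H^1(U, \Q/\Z)$ have modulus $D$. Then every closed point of $U$
lies on a tail in $U$ on which $\chi$ is trivial.
\end{thm}

For $\chi = 0$, this is a logarithmic form of Mori's bend-and-break. Such
results go back to Keel and McKernan \cite[Corollary~5.4]{KM} and to McQuillan
and Pacienza \cite{MP}; see \cite{CT} and \cite{Xu} for recent work on
arbitrary normal crossing pairs. The new feature here is the wild character.

\begin{cor}\label{cor:van}
Assume that $-(K_X+D)$ is positive for $U$, and let $W \to U$ be a finite
abelian \'etale cover all of whose characters have modulus $D$. Then
$\CH_0(W_K)$ is torsion for every field extension $K/k$.
\end{cor}

For example, $W$ can be a product of $n$ abelian \'etale covers of $\A^1$ whose
characters have Swan conductor less than $n$ at infinity. (Take $X = \P^n$ and
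let $D$ be $n$ times the hyperplane at infinity.) If the factors have positive
genus, then $W$ contains no rational curve.

\begin{remk}\label{remk:nonab}
These results are special to class field theory. The map
$y \mapsto y^p + y^{-1}$ is a finite \'etale cover $\G_m \to \A^1$. The
ramification of its $n$-th power $\G_m^n \to \A^n$ is bounded by a multiple of
the hyperplane at infinity which does not depend on $n$. But $\G_m^n$ has
$(q-1)^n$ points. So the analogue of \thmref{thm:CW} fails in higher rank.
\end{remk}

\begin{remk}\label{remk:limits}
The toric boundary of $\P^n$ shows that \thmref{thm:CW} fails for
$K_X + D = 0$. We do not know if convexity can be dropped from
Definition~\ref{defn:pos}(b), so Question~\ref{ques:main} remains open for
non-convex $U$. Our method does not give the higher powers of $q$ in the
theorem of Ax and Katz.
\end{remk}

\subsection{Outline of proofs}
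The background is collected in \S~\ref{sect:Recoll}. The main step is
\lemref{lem:lower}. It says that in a family of characters on a curve, with a
moving modulus of degree $e$, it takes at most $e$ conditions both to freeze
the boundary and to kill the character. This makes $-(K_X+D)$ play the role of
$-K_X$ in Mori's dimension estimate. In \S~\ref{sect:BB}, we break the
resulting families of curves. Convexity is used there twice: to see that a tail
breaks off, and to see that limits of tails still have a single end. A proper
family of tails gives the divisibility by $q$ in \S~\ref{sect:Div}.

For \thmref{thm:frac}, we run the same argument on $U \times \A^r$. Each
factor $\A^1$ carries a character with a Frobenius eigenvalue of very small
slope, and serves as a fractional Tate twist.

\section{Recollection of characters with modulus and generalized Jacobians}
\label{sect:Recoll}
A {\sl variety} is an integral separated scheme of finite type over a field. A
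{\sl character} of a scheme $Y$ is an element of the \'etale cohomology group
$H^1(Y, \Q/\Z)$. We write characters additively, and fix an embedding
$\Q/\Z \hookrightarrow \ov{\Q}^{\times}_\ell$. The support of a divisor $E$ is
denoted by $|E|$. If $f$ is a morphism from a smooth projective curve and $L$
is a $\Q$-Cartier divisor on its target, we put $L \cdot f = \deg f^*L$.

\subsection{Characters of the Chow group with modulus}\label{sect:char}
The group $\CH_0(X,D)$ is the quotient of the free abelian group on the closed
points of $U$ by the cycles $f_*({\rm div}(g))$. Here $f : C \to X$ is the
normalization of an integral curve not contained in $D$, and
$g \in k(C)^{\times}$ is congruent to $1$ modulo $f^*D$.

A character $\theta$ of a dense open subset of a smooth projective curve $C$
has an Artin conductor $\Art(\theta)$, which is an effective divisor on $C$.
Its Swan conductor is
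$\Sw(\theta) = \Art(\theta) - \Art(\theta)_{\rm red}$. We say that a character
$\chi$ of $U$ has {\sl modulus $D$} (resp. {\sl Swan conductor bounded by $S$})
if
\[
\Art(f^*\chi) \le f^*D \qquad (\text{resp. } \Sw(f^*\chi) \le f^*S)
\]
for every morphism $f : C \to X_{\ov{k}}$ from a smooth projective connected
curve whose image meets $U_{\ov k}$.

Both conditions persist over any algebraically closed extension of $\ov{k}$.
Indeed, a morphism $f$ over the larger field and the cyclic cover given by
$f^*\chi$ spread out over a $\ov{k}$-variety. On a dense open subset of this
variety, the ramification filtrations and the multiplicities of $f^*D$ and
$f^*S$ are constant.

If $\phi$ is a finite map of curves, then
$\Art(\phi^*\theta) \le \phi^*\Art(\theta)$, because the norm takes functions
which are $1$ modulo $\phi^*\fm$ to functions which are $1$ modulo $\fm$. So
the modulus can be tested on normalizations of curves in $X$. For $k = \F_q$,
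the main theorem of \cite{KeS} (see \cite{BKS} for $p=2$) therefore identifies
the finite order characters of $\CH_0(X,D)$ with the characters of $U$ of
modulus $D$. We normalize this so that the geometric Frobenius at $x$ acts on
$\sL_\chi$ by $\chi([x])$.

\subsection{Generalized Jacobians}\label{sect:Jac}
Let $k$ be algebraically closed. Let $\fm \neq 0$ be an effective divisor on a
smooth projective connected curve $C$, with generalized Jacobian $J_\fm$. We
use the following facts (see \cite[Chapters~V--VII]{Se} and \cite{Ta}).

\begin{enumerate}
\item[(J1)]
Pull-back by the Abel--Jacobi map identifies $\Ext(J_\fm, \Q/\Z)$ with the group
of characters $\theta$ of $C \setminus |\fm|$ such that
$\Art(\theta) \le \fm$.
\item[(J2)]
For a smooth connected commutative group $G$, the map
$\Ext(G, \Q/\Z) \to H^1(G, \Q/\Z)$ is injective. The $p$-primary part of
$\Ext(\G_m, \Q/\Z)$ is zero. The group $\Ext(\G_a, \Q/\Z)$ consists of the
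Artin--Schreier torsors $y^p - y = u\lambda$, where $u \in k$ and $\lambda$ is
the coordinate of $\G_a$.
\end{enumerate}

Characters have a trace along finite flat morphisms, compatible with base
change \cite[XVII, 6.2.3]{SGA4}. Let $Z \subset (C \setminus |\fm|) \times T$ be
a divisor which is finite and flat of degree $d$ over a variety $T$, and let
$\theta$ be as in (J1).

\begin{enumerate}
\item[(J3)]
The trace of $\theta|_Z$ to $T$ is the pull-back of the corresponding element
of $\Ext(J_\fm, \Q/\Z)$ by the map $t \mapsto [Z_t - Z_{t_0}]$, for any
$t_0 \in T(k)$.
\end{enumerate}

It is enough to check (J3) for $T = \Sym^d(C \setminus |\fm|)$. Both sides then
pull back to $\sum_i {\rm pr}_i^*\theta$ on $(C \setminus |\fm|)^d$. This
pull-back is injective on characters since the symmetric group has a fixed
point.

\begin{lem}\label{lem:rigid}
Let $B$ be a normal variety over an algebraically closed field and let
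$P \to B$ be a smooth morphism with geometrically connected fibers and a section
$\epsilon$. Let $\theta$ be a character of $P$ such that $\epsilon^*\theta = 0$.
If $\theta$ is trivial on the fibers over a dense set of closed points of $B$,
then $\theta = 0$.
\end{lem}
\begin{proof}
The number of geometric components of the fibers over $B$ of the associated
torsor is constant on a dense open set. So $\theta$ is trivial on the geometric
generic fiber. On the generic fiber it thus comes from $k(B)$, and it is zero
there because $\epsilon^*\theta = 0$. Since $P$ is normal and connected,
$\theta = 0$.
\end{proof}

\subsection{A character of small slope}\label{sect:psi}
A Witt vector $w = (w_0, \ldots , w_{a-1})$ of functions defines a character
through the $\Z/p^a$-torsor $F(y) - y = w$. At a point of a smooth curve where
$w_i$ has a pole of order at most $d_i$, one has (see \cite{Br})
\begin{equation}\label{eqn:Witt}
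\Sw \le \max_i \ p^{a-1-i}d_i .
\end{equation}

Let $M = p^{a-1}$ with $a \ge 2$, and let $\psi_M$ be the character of
$\A^1_{\F_p}$ defined by the Teichm\"uller vector $[z] = (z, 0, \ldots , 0)$ of
length $a$.

\begin{lem}\label{lem:psi}
Let $v$ be a valuation of $\ov{\Q}$ with $v(q) = 1$. The $q$-Frobenius has an
eigenvalue $\gamma$ on $H^*_c(\A^1_{\ov{\F}_p}, \sL_{\psi_M})$ with
$v(\gamma) \le 1/M$.
\end{lem}
\begin{proof}
We may assume that $q=p$. By the trace formula, it suffices to show that
$\sum_{z \in \F_p} \xi^{[z]}$ has valuation $1/M$, where $\xi$ is a primitive
$p^a$-th root of unity. Put $\varpi = \xi -1$, so that
$v(\varpi) = 1/(M(p-1))$. The sum is
$\sum_{j \ge 0} \varpi^j \sum_z \binom{[z]}{j}$. The inner sum is divisible by
$p$ for $j < p-1$, and it is a $p$-adic unit for $j = p-1$. As
$v(\varpi^{p-1}) = 1/M < 1$, the claim follows.
\end{proof}

\section{Deformation of curves on which a character is trivial}\label{sect:Def}
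In this section, $k$ is algebraically closed and points are closed. We fix a
smooth projective connected curve $C$ of genus $g$ and a non-empty finite set
$\Sigma \subset C$ with $s$ elements. We also view $\Sigma$ as a reduced
divisor, and put $C^\circ = C \setminus \Sigma$.

\begin{lem}\label{lem:lower}
Let $B$ be a variety with a point $b$. Let $\sE \subset C \times B$ be a
relative effective divisor of degree $e$, and let $\theta$ be a character of
$p$-power order of $(C^\circ \times B) \setminus \sE$. Assume that
\[
\Art(\theta_t) \le \Sigma + \sE_t \ \text{ for all } t \in B, \qquad
|\sE_b| \subset \Sigma, \qquad \theta_b = 0 .
\]
Then there is a quasi-finite morphism $B' \to B$ from a variety of dimension at
least $\dim B - e$, whose image contains $b$, such that
$|\sE_t| \subset \Sigma$ and $\theta_t = 0$ for all $t$ in the image.
\end{lem}
\begin{proof}
We use induction on $e$. We may replace $B$ by a finite cover or by an open
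neighborhood of $b$. In particular, we may assume that it is normal and affine.

Let $e=0$. Each $\theta_t$ is tame and of $p$-power order, so it is unramified
on $C$. There are only finitely many unramified characters of bounded order.
Hence one of them, say $\eta$, equals $\theta_t$ for a dense set of $t$. We
apply \lemref{lem:rigid} to $\theta - \eta$, after subtracting its restriction
to a constant section. This gives $\theta_t = \eta$ for all $t$, and so
$\eta = \theta_b = 0$.

Let $e >0$. After a finite cover, we can write $\sE = \sE' + \sigma$, where
$\sigma$ is a section and $\sE'$ is a relative effective divisor. Put
$\sM = \Sigma \times B + \sE'$. It suffices to find a closed subvariety
$B_1 \subset B$ through $b$, of codimension at most one, such that
\begin{equation}\label{eqn:drop}
\sigma(t) \in |\sM_t| \quad \text{and} \quad \Art(\theta_t) \le \sM_t
\qquad \text{for all } t \in B_1 .
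\end{equation}
For then $\sM$ and $\sM + \sigma$ have the same support over $B_1$, and we can
apply the induction hypothesis to $\sE'$ over $B_1$.

Choose a line bundle $A$ of large degree on $C$ and a section $s_0$ of $A$
without zeros on $\Sigma$. After shrinking $B$, the section $s_0$ has no zeros
on $\sE$, and there is a section $s_1$ of $A(-\sM)$ on $C \times B$ which
generates this line bundle along $\sigma$. We regard $s_1$ as a section of $A$
and put
\[
h = \sigma^*(s_1/s_0) \in \sO(B), \qquad
P = \{(t, \lambda) \in B \times \A^1 \mid 1 + \lambda h(t) \neq 0\}.
\]
We have $h(t) = 0$ if and only if $\sigma(t) \in |\sM_t|$. In particular,
$h(b) = 0$.

The divisor $Z \subset C \times P$ of the section $s_0 + \lambda s_1$ meets
neither $\sM$ nor $\sigma$. It thus contains no fiber, and is finite and flat
over $P$. Let $\tau$ be the trace of $\theta|_Z$ to $P$, minus the pull-back of
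the restriction of this trace to the section $\lambda = 0$.

Fix $t \in B$ and let $G_t$ be the kernel of
$J_{\sM_t + \sigma(t)} \to J_{\sM_t}$. Since $\sM_t \neq 0$, this is the group
of units on $\sM_t + \sigma(t)$ which are $1$ on $\sM_t$. It is $\G_m$ if
$h(t) \neq 0$ and $\G_a$ if $h(t) = 0$. The map
\[
\lambda \mapsto [Z_{t,\lambda} - Z_{t,0}] = [{\rm div}(1 + \lambda s_1/s_0)]
\]
is an isomorphism of varieties $P_t \to G_t$, and it is additive if $h(t)=0$.
By (J1) and (J3), the character $\theta_t$ comes from an extension of
$J_{\sM_t + \sigma(t)}$ whose restriction to $G_t$ is $\tau_t$. If
$\tau_t = 0$, this extension descends to $J_{\sM_t}$ by (J2). Hence
\begin{equation}\label{eqn:tau}
\tau_t = 0 \ \Longrightarrow \ \Art(\theta_t) \le \sM_t .
\end{equation}

Suppose first that $h$ is not identically zero. By (J2), $\tau_t = 0$ whenever
$h(t) \neq 0$. So $\tau = 0$ by \lemref{lem:rigid}. Any component $B_1$ of
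$\{h=0\}$ through $b$ then satisfies \eqref{eqn:drop}.

Suppose now that $h = 0$, so that $P = B \times \A^1$. By (J2), $\tau_t$ is the
torsor $y^p - y = u_t\lambda$ for some $u_t \in k$. Thus $p\tau = 0$ by
\lemref{lem:rigid}. As $P$ is affine, $\tau$ is given by an equation
$y^p - y = \sum_j c_j \lambda^j$ with $c_j \in \sO(B)$. The additive map
\[
k[\lambda] \to k, \qquad \sum_j a_j\lambda^j \mapsto
\sum_{i \ge 0} (a_{p^i})^{1/p^i}
\]
kills every polynomial of the form $Q^p - Q$. It follows that, for $m$ large,
$u_t^{p^m}$ is the value at $t$ of the regular function
$u = \sum_{i=0}^m (c_{p^i})^{p^{m-i}}$. We have $u(b) = 0$ because
$\theta_b = 0$. By \eqref{eqn:tau}, any component $B_1$ of $\{u=0\}$ through
$b$ satisfies \eqref{eqn:drop}.
\end{proof}

\subsection{The dimension estimate}\label{sect:set}
We treat two situations at once. In both, $\chi$ is a character of $U$.
\begin{enumerate}
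\item[(I)]
$\chi$ has modulus $D$. We put $r=0$ and $L = -(K_X+D)$.
\item[(II)]
$\chi$ has Swan conductor bounded by $S$. We fix $M$ as in \S~\ref{sect:psi}
and an integer $0 \le r \le M$, and put
$L = -(K_X + \Delta + (1 - \frac{r}{M})S)$.
\end{enumerate}
Let $z_1, \ldots , z_r$ be the coordinates of $\A^r$, and set
\[
U' = U \times \A^r, \qquad \chi' = \chi + \sum_{i=1}^r z_i^*\psi_M, \qquad
\nu = (n+r)g + rs .
\]

\begin{prop}\label{prop:def}
Assume that $\chi$ has $p$-power order. Let $f : C \to X$ be a morphism with
$f(C^\circ) \subset U$, $f^*\chi = 0$ and $L \cdot f > \nu$. Let
$c \in C^\circ$ and $\zeta \in \A^r$. Then there are a smooth connected affine
curve $T$, a point $t_0 \in T$ and a morphism $G : C^\circ \times T \to U'$
with the following properties.
\begin{enumerate}
\item
$G$ restricts to $(f, \zeta)$ over $t_0$, and its first component extends to a
morphism $C \times T \to X$.
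\item
$G$ is constant on $\{c\} \times T$, but it does not factor through $C^\circ$.
\item
$G^*\chi' = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
The scheme of morphisms $C \to X$ which send $c$ to $f(c)$ has an irreducible
component $B_0$ through $f$ with $\dim B_0 \ge -K_X \cdot f - ng$ (see
\cite{Mo} or \cite[II.1.7]{Ko}). We give it the reduced structure. Let
$F : C \times B_0 \to X$ be the universal morphism, with fibers $f_t$. No $f_t$
has image in $\Delta$.

In situation (I), we apply \lemref{lem:lower} with $B = B_0$, $\sE = F^*D$ and
$\theta = F^*\chi$. We get $B' \to B$ with $\dim B' \ge L \cdot f - ng > 0$.

In situation (II), put $\delta = \Delta \cdot f$ and consider the map
$B_0 \to \Sym^\delta C$ given by $t \mapsto f_t^*\Delta$. Let $B_1$ be a
component through $f$ of its fiber, so that $\dim B_1 \ge \dim B_0 - \delta$.
For $t \in B_1$, the divisors $f_t^*S$ are supported on $\Sigma$. They form a
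connected family, so they all equal $f^*S$. Put
$E = \lfloor f^*S/M \rfloor$ and
\[
B_2 = \{z \in H^0(C, \sO(E))^{r} \mid z(c) = \zeta\}.
\]
This is an affine space, of dimension at least
$r(\deg E - g) \ge r(S \cdot f/M - s - g)$. The variety $B = B_1 \times B_2$
parametrizes morphisms $C^\circ \to U'$ and contains the point
$b = (f, \zeta)$. Let $\theta$ be the pull-back of $\chi'$ to
$C^\circ \times B$. Then $\theta_b = 0$. By \eqref{eqn:Witt} and the hypothesis
on $\chi$, we have $\Sw(\theta_t) \le \lfloor f^*S \rfloor$ for all $t \in B$.
We apply \lemref{lem:lower} with $\sE = \lfloor f^*S \rfloor \times B$, and get
$B' \to B$ with
\[
\dim B' \ge -(K_X + \Delta)\cdot f - ng +
r\Big(\frac{S \cdot f}{M} - s - g\Big) - S \cdot f = L \cdot f - \nu > 0 .
\]

In both situations, let $T$ be the normalization of an affine curve in $B'$
through a point lying over $(f, \zeta)$. The resulting family $G$ satisfies
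(1). It satisfies (2) because $B' \to B$ is quasi-finite and distinct points of
$B$ give distinct morphisms. Property (3) follows from \lemref{lem:rigid},
applied with the section $\{c\} \times T$.
\end{proof}

\section{Tails and the vanishing theorem}\label{sect:BB}
We keep the notation of \S~\ref{sect:set}. The next proof follows Mori's
method \cite{Mo}. The descent on the degree at its end is modelled on
\cite{KMM}.

\begin{prop}\label{prop:break}
Let $k$ be algebraically closed and assume that $L$ is positive for $U$. Let
$x \in U(k)$. In case {\rm (a)} of Definition~\ref{defn:pos}, assume that $x$
lies on an integral curve of positive $L$-degree. Then for every
$\zeta \in \A^r(k)$, the point $(x, \zeta)$ lies on a tail in $U'$ on which
$\chi'$ is trivial.
\end{prop}
\begin{proof}
A character of order prime to $p$ is trivial on any tail. So we may assume that
$\chi$ has $p$-power order. Choose a projective compactification $\ov{U}$ of
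$U$ whose boundary is the support of an effective nef Cartier divisor $N$. Put
$\ov{U}' = \ov{U} \times (\P^1)^r$, and let $N'$ be the sum of the pull-backs of
$N$ and of the $r$ points at infinity. It is nef and effective, and its
support is $\ov{U}' \setminus U'$. A morphism $f : C \to X$ whose image meets
$U$ also defines a morphism $C \to \ov{U}$, so that $N \cdot f$ makes sense.

\smallskip
\noindent{\sl Step 1: breaking a family.}
Let $C, \Sigma, c, f$ be as in \propref{prop:def}, and let $G$ be the family
which it provides. Let $\ov{T}$ be the smooth completion of $T$. Choose a
sequence of blow-ups $\rho : R \to C \times \ov{T}$, centered outside
$C^\circ \times T$, such that $G$ extends to a morphism $G : R \to \ov{U}'$ and
its first component extends to a morphism $F : R \to X$. The divisor
$N_R = G^*N'$ is nef and effective. The character $G^*\chi'$ of the smooth
surface $R \setminus |N_R|$ vanishes on a dense open subset, and so it is zero.

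For $t \in \ov{T}$ and $y \in C$, let $C_t$ and $T_y$ be the strict transforms
of $C \times \{t\}$ and $\{y\} \times \ov{T}$. Every component of $N_R$ is an
exceptional curve, a curve $C_t$, or a curve $T_y$ with $y \in \Sigma$. The
curve $T_c$ is contracted to $(f(c), \zeta)$, so it is disjoint from $N_R$.
There are two cases.

\smallskip
{\sl Case 1: some $C_t$ is contained in $|N_R|$.}
Then $C_t \cap T_c = \emptyset$, and so $\Gamma = \rho^{-1}(c,t)$ is a tree of
rational curves. The components of $N_R$ which meet $\Gamma$ lie in
$\Gamma \cup C_t$. No connected component of $|N_R|$ lies in $\Gamma$. Indeed,
the part $E$ of $N_R$ supported on it would satisfy
$E^2 = N_R \cdot E \ge 0$, whereas the intersection form on $\Gamma$ is
negative definite. It follows that $|N_R| \cap (\Gamma \cup C_t)$ is a
connected curve containing $C_t$.

Let $\Gamma_1, \ldots , \Gamma_m$ be the chain in $\Gamma$ leading from $T_c$ to
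$C_t$. We have $\Gamma_1 \not\subset |N_R|$. Let $j$ be the largest index with
$\Gamma_j \not\subset |N_R|$. Since the dual graph of $\Gamma \cup C_t$ is a
tree, the chain $\Gamma_1 \cup \cdots \cup \Gamma_j$ meets $|N_R|$ in exactly
one point, which is a smooth point lying on $\Gamma_j$. Deleting it, we obtain a
tail in $U'$ through $(f(c), \zeta)$ on which $\chi'$ is trivial.

\smallskip
{\sl Case 2: no $C_t$ is contained in $|N_R|$.}
Then $N_R$ is supported on fibers $R_y$ of $R \to C$. As it is nef, it has
degree zero on each component of each $R_y$. For $y \in C^\circ$, the fiber
$R_y$ is connected and is not contained in $|N_R|$. It is therefore disjoint
from $N_R$, and $G(R_y) \subset U'$. The projection of $G(R_y)$ to $\A^r$ must be
the point $\zeta$. Since $G$ does not factor through $C^\circ$, we see that $F$
does not contract the general $R_y$. Thus $U$ contains a complete curve.

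In particular, this case cannot occur if $U$ is affine. So $L$ is ample, and
$F^*L \cdot R_c = F^*L \cdot R_y > 0$. Since $T_c$ is contracted, there is a
point $t \in \ov{T}$ such that $F$ does not contract $\rho^{-1}(c,t)$. Put
$f_1 = F|_{C_t} : C \to X$. We compare the fibers of $R \to \ov{T}$ over $t$ and
over $t_0$. Using \propref{prop:def}(1), and the fact that $N_R$ has degree
zero on all exceptional curves, we get
\begin{equation}\label{eqn:smaller}
L \cdot f_1 < L \cdot f, \qquad N \cdot f_1 = N \cdot f .
\end{equation}
Moreover, $f_1(C^\circ) \subset U$ and $f_1^*\chi = 0$, and $f_1(c)$ is joined
to $f(c)$ by a chain of complete rational curves in $U$.

\smallskip
\noindent{\sl Step 2: the choice of $f$.}
In case (a), we start with the given curve through $x$. In case (b), we start
with any curve in $\ov{U}$ which passes through $x$ and meets $N$. After
passing to a finite cover, we get $f : C \to X$ with $f(c) = x$ and
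$f^*\chi = 0$. Put $\Sigma = f^{-1}(\Delta)$, which is not empty. Composing $f$
with a power of the relative Frobenius multiplies $L \cdot f$ and $N \cdot f$
by a power of $p$. It changes neither $g$ nor $s$, and hence does not change
$\nu$.

In case (a), we may thus assume that $L \cdot f > \nu$. As Case 2 cannot occur,
Step 1 gives the required tail.

Consider case (b). On the closure of $U$ in $X \times \ov{U}$, the pull-backs of
$N$ and $\Delta$ have the same support, so that the first is bounded by a
multiple of the second. Since $L$ is ample, there is a constant $\kappa >0$ with
$N \cdot f' \le \kappa \, L \cdot f'$ for every $f'$ whose image meets $U$. We
may assume that $N \cdot f > \kappa\nu$. Consider all morphisms $f' : C \to X$
such that
\[
f'(C^\circ) \subset U, \qquad f'^*\chi = 0, \qquad N \cdot f' > \kappa\nu,
\]
and such that $f'(c)$ equals $x$ or is joined to it by a chain of complete
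rational curves in $U$. Each of them has $L \cdot f' > \nu$. We apply Step 1 to
one of least $L$-degree. Case 2 is excluded by \eqref{eqn:smaller}, so there is
a tail through $(f'(c), \zeta)$ on which $\chi'$ is trivial. Attaching the chain
to it finishes the proof.
\end{proof}

\begin{lem}\label{lem:family}
Let $Y$ be a convex variety over $k$, and assume that its geometric generic
point lies on a tail. Then there are a projective variety $B$, a morphism
$\pi : V \to B$ and a proper surjective morphism $V \to Y$ with the following
property. Every geometric fiber of $\pi$ is the complement of a non-empty
connected closed subset in a connected projective nodal curve of arithmetic
genus zero. Moreover, every geometric point of $Y$ lies on a tail.
\end{lem}
\begin{proof}
Let $\ov{Y}$ be a projective compactification whose boundary is the support of
an effective nef Cartier divisor $N$. After completing and stabilizing the
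given tail, we get a one-pointed stable map of genus zero to $\ov{Y}$ for which
the inverse image of $|N|$ is the marked point. The stack of such stable maps of
a given degree, without the condition on $N$, is proper \cite{AO}. It thus
admits a proper surjection from a projective scheme \cite{Ol}. Let $B$ be the
closure in this scheme of a lift of our map.

We get a family $\sC \to B$ of nodal curves of genus zero, a section $\infty$
and a morphism $F : \sC \to \ov{Y}$. The image of $F$ is closed and contains
the generic point, so $F$ is surjective. Put $V = F^{-1}(Y)$. For $t \in B$, the
set $A_t = \sC_t \cap F^{-1}(|N|)$ contains the rational point $\infty(t)$. We
have to show that it is connected.

We make a base change to the spectrum of an excellent discrete valuation ring
which dominates $\sO_{B,t}$. We may assume that the components of the generic
fiber are geometrically irreducible. Each irreducible component $\sC_i$ of $\sC$
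is then a fibered surface with connected special fiber. The only horizontal
part of $F^{-1}(|N|)$ is the section $\infty$.

Suppose that $A$ is a connected component of $A_t$ which does not contain
$\infty(t)$. Then $A$ is a connected component of $F^{-1}(|N|)$. If it meets
$\sC_i$, consider a resolution of $\sC_i$ and the part $E$ of the pull-back of
$N$ which lies over $A$. This is a non-zero effective vertical divisor, and
$E^2 = F^*N \cdot E \ge 0$. By Zariski's lemma, its support is the whole special
fiber. So $A$ contains the special fiber of every $\sC_i$ that it meets. As
$\sC_t$ is connected, we get $A = \sC_t$, which is a contradiction.

For the last assertion, take a point of a geometric fiber $V_t$. A component of
$\sC_t$ which is not contained in $A_t$ meets $A_t$ at most once, because
$\sC_t$ is a tree. A shortest chain of components leading from the point to
$A_t$ therefore gives a tail.
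\end{proof}

\begin{cor}\label{cor:cover}
Let $k$ be perfect. In either situation of \S~\ref{sect:set}, assume that $L$ is
positive for $U$. Then the connected cyclic cover $Y \to U'$ defined by $\chi'$
satisfies the conclusions of \lemref{lem:family}.
\end{cor}
\begin{proof}
The variety $Y$ is convex, as one sees by normalizing
$\ov{U} \times (\P^1)^r$ in $Y$. Let $\Omega$ be an algebraic closure of $k(Y)$,
and let $(x, \zeta) \in U'(\Omega)$ be the image of the generic point of $Y$. In
case (a), the variety $X_{\ov{k}}$ has a dominating family of integral curves of
positive $L$-degree. This is the duality theorem of \cite{BDPP}, which holds in
every characteristic (see \cite[Theorem~2.22]{FL}). Hence $x$ lies on such a
curve. The hypotheses on $\chi$ persist over $\Omega$ by \S~\ref{sect:char}.

\propref{prop:break} now gives a tail in $U'_\Omega$ through $(x, \zeta)$ on
which $\chi'$ is trivial. It lifts to a tail in $Y_\Omega$ through the geometric
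generic point.
\end{proof}

\subsection{Proof of \thmref{thm:BB}}
Apply \corref{cor:cover} in situation (I). Every closed point of $Y$ lies on a
tail in $Y$. Its composite with the finite map $Y \to U$ is a tail in $U$ on
which $\chi$ is trivial.
$\hfill\square$

\subsection{Proof of \corref{cor:van}}
We may assume that $K$ is algebraically closed, since an extension of the base
field has torsion kernel on Chow groups. The space
$\CH_0(W_K) \otimes \ov{\Q}$ is the sum of its eigenspaces under the Galois
group of $W \to U$. The eigenspace of a character $\chi$ is contained in
$\CH_0(Y) \otimes \ov{\Q}$, where $Y = W_K/{\ker(\chi)}$. By \thmref{thm:BB},
every closed point of $Y$ lies on a tail $\Gamma \to Y$. This morphism is proper
and $\CH_0(\Gamma) = 0$. Hence $\CH_0(Y) = 0$.
$\hfill\square$

\section{Divisibility of Frobenius eigenvalues}\label{sect:Div}
In this section $k = \F_q$, and cohomology is taken after base change to
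$\ov{k}$. We use Deligne's integrality theorem \cite[5.2.2]{De}. It states that
if the Frobenius eigenvalues of a constructible $\ell$-adic sheaf at all closed
points are algebraic integers, then so are the eigenvalues on its cohomology
with compact support.

\begin{prop}\label{prop:div}
In either situation of \S~\ref{sect:set}, assume that $L$ is positive for $U$.
Then every Frobenius eigenvalue on $H^*_c(U', \sL_{\chi'})$ is $q$ times an
algebraic integer.
\end{prop}
\begin{proof}
Let $Y$ and $\pi : V \to B$ be as in \corref{cor:cover}. The space
$H^i_c(U', \sL_{\chi'})$ is a Frobenius-stable summand of
$H^i_c(Y, \ov{\Q}_\ell)$.

The map $H^i_c(Y, \Q_\ell) \to H^i_c(V, \Q_\ell)$ is injective. To see this, use
\cite{dJ} to find a smooth variety $\widetilde{Y}$ and a proper morphism
$\widetilde{Y} \to V$ such that the composite $\phi : \widetilde{Y} \to Y$ is
surjective and generically finite. Since $Y$ is smooth, Poincar\'e duality gives
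a push-forward map with $\phi_*\phi^* = \deg(\phi)$.

Let $V_t = \sC_t \setminus A_t$ be a geometric fiber of $\pi$. The map
$H^0(\sC_t, \Q_\ell) \to H^0(A_t, \Q_\ell)$ is bijective and
$H^1(\sC_t, \Q_\ell) = 0$. It follows that $H^j_c(V_t, \Q_\ell) = 0$ for
$j \neq 2$. Therefore
\[
H^i_c(V, \Q_\ell) \simeq H^{i-2}(B, R^2\pi_!\Q_\ell(1))(-1).
\]
The stalk of $R^2\pi_!\Q_\ell(1)$ at a closed point is the permutation module on
the irreducible components of the geometric fiber. Its Frobenius eigenvalues
are roots of unity. The proposition now follows from the integrality theorem.
\end{proof}

\subsection{Proof of \thmref{thm:CW}}
By \S~\ref{sect:char}, $\chi$ is a character of $U$ with modulus $D$. The first
assertion is \propref{prop:div} in situation (I). The second follows from the
Grothendieck--Lefschetz trace formula.
$\hfill\square$

\subsection{Proof of \thmref{thm:frac}}
The ample cone and the complement of the pseudo-effective cone are open. So we
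can find a power $M > 1$ of $p$ and an integer $0 \le r \le M$ such that
$\beta = 1 - r/M$ satisfies $\beta \ge \alpha$, and such that
$-(K_X + \Delta + \beta S)$ is positive for $U$. We are then in situation (II).

Let $\lambda$ be an eigenvalue on $H^*_c(U, \sL_\chi)$. It is an algebraic
integer by the integrality theorem. Let $\gamma$ be as in \lemref{lem:psi}. By
the K\"unneth formula, $\lambda\gamma^r$ is an eigenvalue on
$H^*_c(U', \sL_{\chi'})$. \propref{prop:div} gives $v(\lambda\gamma^r) \ge 1$,
and so
\[
v(\lambda) \ge 1 - r\,v(\gamma) \ge 1 - r/M \ge \alpha .
\]
$\hfill\square$

\subsection{Proofs of Corollaries~\ref{cor:AS} and~\ref{cor:CW}}
In \corref{cor:AS}, the character $\Psi$ has the form
$y \mapsto \xi^{{\rm Tr}(by)}$, where $b \in W_a(\F_q)$ and $\xi$ is a primitive
$p^a$-th root of unity. The $i$-th component of $bw$ has poles bounded by
$p^{i+1-a}dH$, like that of $w$. By \eqref{eqn:Witt}, the character defined by
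$bw$ has Swan conductor bounded by $S = dH$. We have $\Delta \le H$. So if
$\alpha < (\iota -1)/d$, then $K_X + \Delta + \alpha S$ has negative
intersection with $H^{n-1}$ and is not pseudo-effective. Since $U$ is affine,
\thmref{thm:frac} applies to every such rational $\alpha \in [0,1]$. The
corollary follows from the trace formula on taking the supremum.

In \corref{cor:CW}, the variety $X$ is Fano, so that
$|X(\F_q)| \equiv 1 \bmod q$ by \cite{Es}. For a non-empty subset
$I \subset \{1, \ldots , m\}$, the divisor $D_I = \sum_{i \in I} D_i$ is nef and
$-(K_X + D_I)$ is ample. \thmref{thm:CW} for the trivial character gives
$|D_I(\F_q)| \equiv 1 \bmod q$. By inclusion and exclusion,
\[
|(D_1 \cap \cdots \cap D_m)(\F_q)| =
\sum_{I \neq \emptyset} (-1)^{|I|-1} |D_I(\F_q)| \equiv 1 \bmod q .
\]
$\hfill\square$

\end{document}
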